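# Which elastic energies are realizable? The closure of bond-based peridynamics and of two-phase finite elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homogeneous bond-based peridynamics produces only elasticity tensors that obey the Cauchy relations, and its nonlinear version does not converge to classical hyperelasticity. We show that in dimension $d\ge3$ a scalar modulus taking two values removes both restrictions.

Every positive definite elasticity tensor is exactly the effective tensor of such a medium in the model of Scott and Mengesha. At finite strain, the closure of the homogenized stored energies consists of all nonnegative objective quasiconvex functions vanishing at the identity. The possible Γ-limits are exactly the nonnegative, objective, lower semicontinuous functionals vanishing at the identity. The nonlinear results also hold for two-phase composites in classical finite elasticity, where they are the finite-strain counterparts of the theorems of Milton–Cherkaev and Camar-Eddine–Seppecher.

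## 1. Introduction

### 1.1 The models

Throughout, $d\ge3$ and $\Omega\subset\mathbb R^d$ is a bounded connected Lipschitz domain. Fix a bounded even kernel $\rho$ that is continuous and positive in the open unit ball and zero outside it. Write $\hat z=z/|z|$. We consider three energy densities.

**(P) Bond-based peridynamics** with Hookean bonds and horizon $r$ [17]:
$$e_r[u](x)=r^{-2}\int\rho(z)\big(|u(x+rz)-u(x)|-r|z|\big)^2dz .$$

**(E) Finite elasticity:** $e_r[u]=W_0(\nabla u)$, independently of $r$. Here $W_0$ is any fixed continuous frame-indifferent function with
$$W_0(I)=0,\qquad W_0\ge c\operatorname{dist}^2(\cdot,SO(d)),\qquad W_0(F)/|F|^2\to1\ \text{ as }|F|\to\infty .$$
An example is $\operatorname{dist}^2(\cdot,SO(d))$.

**(L) Linearized bond-based peridynamics:**
$$e_r[u](x)=r^{-2}\int\rho(z)\big((u(x+rz)-u(x))\cdot\hat z\big)^2dz .$$

Put $G=O(d)$ in (P) and $G=SO(d)$ in (E). Let $\mathcal G$ be the group of maps $x\mapsto Qx+c$ with $Q\in G$. In (L), $\mathcal G$ denotes the space of infinitesimal rigid motions.

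A *two-phase modulus* is a measurable function $\mu$ with values in $\{K,1/K\}$ for some $K>1$. Its energy is
$$E_{\mu,r}(u)=\int_\Omega\mu\, e_r[u]\,dx,\qquad u\in L^2(\Omega;\mathbb R^d).$$
Bonds leaving $\Omega$ are omitted, and in (E) the energy is $+\infty$ outside $H^1$. By symmetry, the bond from $x$ to $y$ has modulus $(\mu(x)+\mu(y))/2$, as in [16].

For $\mathbb Z^d$-periodic $\mu$, the homogenized stored energy is
$$W_{\mu,r}(F)=\inf_{k\in\mathbb N}\inf\Big\{k^{-d}\int_{(0,k)^d}\mu\,e_r[u]\ :\ u-Fx\text{ is }k\mathbb Z^d\text{-periodic}\Big\}.$$
This is the density of the Γ-limit of $E_{\mu(\cdot/\varepsilon),\varepsilon r}$, and so it is quasiconvex. See [4, 14] for (E) and [1] for (P). The formula in [1] uses affine boundary layers. It gives the same value, since its competitors extend periodically, and periodic competitors rescale to competitors for the Γ-limit.

In (L), $k=1$ suffices by convexity, and $W_{\mu,r}(F)=2\,\mathbb C_{\mu,r}F:F$. Here $\mathbb C_{\mu,r}$ is the effective tensor $\widetilde{\mathcal C}$ of Scott and Mengesha [16] for the kernel $r^{-d-2}\rho(\cdot/r)$.

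### 1.2 Previous results

A basic question in peridynamics is which classical materials can be obtained from pair forces.

* Homogeneous linear media satisfy the Cauchy relations. Isotropic ones have Poisson ratio $1/4$ in three dimensions [9, 18]. It is classical in lattice theory that internal relaxation can break these relations.
* Scott and Mengesha [16] homogenized (L) and proved that $\mathbb C_{\mu,r}$ is a positive definite elasticity tensor. They did not determine which tensors occur.
* Bellido, Cueto and Mora-Corral [3] showed that homogeneous nonlinear bond-based models recover very few hyperelastic energies.
* Mengesha and Scott [10] showed, for a class containing (P) with constant $\mu$ and radial $\rho$, that the limit density vanishes whenever $F^TF\le I$. Hence no classical hyperelastic material is obtained.

In classical *linear* elasticity, the realization problem at unrestricted contrast is solved. Milton and Cherkaev [12] approximated every positive definite tensor by composites of a stiff and a soft isotropic phase. Camar-Eddine and Seppecher [5] showed that in three dimensions the closure consists of all nonnegative, objective, lower semicontinuous quadratic functionals. See [13] for prescribed volume fractions.

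At finite strain, Milton [11] approximated arbitrary paths of macroscopic deformation by periodic mechanisms, and Babadjian and Barchiesi [2] proved a locality principle for convex G-closures. To my knowledge, the realizable finite-strain *energies* had not been characterized, in either (P) or (E).

### 1.3 New results

**Theorem 1 (all homogenized stored energies).** *Consider (P) or (E). A function $W:\mathbb R^{d\times d}\to\mathbb R$ is a locally uniform limit of functions $W_{\mu_n,r_n}$, with $\mu_n$ periodic and two-phase, if and only if*

* *$W$ is quasiconvex,*
* *$W\ge0$ and $W(I)=0$, and*
* *$W(QF)=W(F)$ for all $Q\in G$.*

In (P), these conditions force $W=0$ on $\{F^TF\le I\}$. This is the folding obstruction of [10], and it disappears if the contrast grows as the period shrinks.

Call $W:\mathbb R^{d\times d}\to[0,\infty]$ *admissible* if, for some $p\in(1,\infty)$, it is the increasing limit of $SO(d)$-invariant quasiconvex functions $W_k\ge0$ with
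$$W_k(I)=0,\qquad c|F|^p-C\le W_k(F)\le C_k(1+|F|^p).$$

This class contains every frame-indifferent polyconvex $W\ge0$ with $W(I)=0$ and $W\ge c|F|^p-C$ for some $p\ge d$. Indeed, write $W$ as a supremum of countably many affine functions $\ell_i$ of the minors. Take for $W_k(F)$ the maximum of $0$, $c|F|^p-C$, and $\ell_i(QF)$ over $i\le k$ and $Q\in SO(d)$. In particular, Ogden energies with $p\geq d$ and $W=\infty$ for $\det F\le0$ are allowed.

Set $\mathcal I(u)=\int_\Omega W(\nabla u)$ for $u\in W^{1,p}$, and $\mathcal I(u)=\infty$ otherwise.

**Theorem 2 (hyperelasticity from bonds).** *Consider (P) or (E), and let $W$ be admissible. There are two-phase moduli $\mu_n$, periodic with periods tending to $0$, and horizons $r_n\to0$, such that*
$$E_{\mu_n,r_n}\ \xrightarrow{\ \Gamma(L^2)\ }\ \Big(u\mapsto\min_{Q\in G}\mathcal I(Qu)\Big).$$
*Sequences of bounded energy are precompact in measure, up to additive constants.*

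In (E) the limit is $\mathcal I$. In (P) it is $\min\{\mathcal I(u),\mathcal I(Ju)\}$, where $J$ is a fixed reflection. No energy that depends only on distances can detect this one global mirror image.

**Theorem 3 (all limits).** *Consider (P) or (E). A functional $\mathcal F:L^2(\Omega;\mathbb R^d)\to[0,\infty]$ is the Γ-limit of two-phase energies $E_n=E_{\mu_n,r_n}$ with $r_n\to0$ if and only if it is lower semicontinuous, $\mathcal F(\mathrm{id})=0$, and $\mathcal F(R\circ u)=\mathcal F(u)$ for all $R\in\mathcal G$.*

*The media can be chosen with stiff subsets $\Omega_n$, with $|\Omega\setminus\Omega_n|\to0$, that have the following property. If $\sup E_n(u_n)<\infty$, there are $v_n$ with*
$$\|u_n-v_n\|_{L^2(\Omega_n)}\to0,\qquad \mathcal F(v_n)\le E_n(u_n)+o(1).$$

Thus objective fracture, strain-gradient and state-based peridynamic energies, after relaxation, are all limits of Hookean bond-based media.

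**Theorem 4 (exact linear realization).** *For every positive definite elasticity tensor $\mathbb C$ and every sufficiently small $r$, there is a periodic two-phase modulus with $\mathbb C_{\mu,r}=\mathbb C$.*

So the necessary conditions found in [16] are also sufficient. In three dimensions, every Poisson ratio in $(-1,1/2)$ occurs.

**Scope.** We give no bounds on the contrast or on the complexity of the geometry. The constituent laws (P) and (E) do not forbid interpenetration, and our test deformations do not avoid it at the microscopic level.

**Method.** We build a linkage that computes the square root of the desired energy and extends one spring by that amount (Section 2). We then turn any linkage into a two-phase medium (Section 3). Computing with linkages goes back to Kempe [8], and the braced parallelogram used below appears in Kapovich–Millson [7]. We need a version with a prescribed stress-free reference state, so we give a full proof.

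## 2. Linkages with a prescribed energy

In this section $G$ is $O(d)$ or $SO(d)$. Fix an open ball $B_*$, and write $T_t(x)=x+t$.

A *linkage* is a finite set of *bodies* together with a finite list of *pins* $j=(b_j^-,b_j^+,x_j)$. Each pin joins two different bodies at a point $x_j\in B_*$. The bodies have no shape yet.

A *placement* is a family $R=(R_b)$ in $\mathcal G$. Its gaps and its spring energy are
$$[R]_j=R_{b_j^+}x_j-R_{b_j^-}x_j,\qquad \mathcal S(R)=\sum_j|[R]_j|^2 .$$
The placement is *exact* if all gaps vanish.

Our linkages are connected graphs with a ground body $0$ and some terminal bodies $i$. We use two terms.

* A linkage *enforces* a condition on $t=(t_i)$ if, in every exact placement with $R_0=\mathrm{id}$, we have $R_i=T_{t_i}$ and $t$ satisfies the condition.
* It *permits* a set $A\ni0$ if there is a continuous family of exact placements $R(t)$, $t\in A$, with $R_0=\mathrm{id}$, $R_i=T_{t_i}$, and all bodies at the identity when $t=0$.

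Linkages can be glued along their grounds and terminals. The result enforces all the conditions of the pieces. It permits any continuous family of translations that every piece permits.

**Lemma 5.** *Let $f:(\mathbb R^d)^n\to[0,\infty)$ be continuous with $f(0)=0$, and let $M,\delta>0$. There is a linkage with terminals $1,\dots,n,*$ that enforces $\big||t_*|^2-f(t)\big|\le\delta$ and permits the graph of a continuous map $t\mapsto t_*$ over $\{|t|\le M\}$.*

**Proof.**

*Step 1: cranks.* For small $a\ne0$, let $\Sigma_a=\{s:|s+a|=|a|\}$. Choose a finite set $X$ with $X,\,X+a\subset B_*$ on which no nonzero polynomial of degree at most two vanishes identically.

An *$a$-crank* from $b$ to $b'$ consists of one new body, a bar, for each $x\in X$. The bar is pinned to $b$ at $x$ and to $b'$ at $x+a$.

Exactness gives $|R_{b'}(x+a)-R_bx|^2=|a|^2$ on $X$, hence on $\mathbb R^d$. So $R_b$ and $R_{b'}$ have the same linear part. In particular, if $R_b=T_t$, then $R_{b'}=T_{t+s}$ with $s\in\Sigma_a$.

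Conversely, every $s\in\Sigma_a\setminus\{-2a\}$ is attained, continuously in $s$. Turn each bar by the plane rotation that takes $a$ to $a+s$.

*Step 2: sliders.* Let $V$ be $\mathbb R^d$ or a hyperplane $\nu^\perp$, with $\nu$ small. For small $a\in V\setminus\{0\}$ we can enforce a step $s\in\Sigma_a\cap V$. In the hyperplane case, use two cranks and the identity $\Sigma_a\cap\Sigma_{a+\nu}=\Sigma_a\cap\nu^\perp$.

Since $\dim V\ge2$, we may choose independent small $a,a'\in V$. The sum map
$$(\Sigma_a\cap V)\times(\Sigma_{a'}\cap V)\to V$$
is a submersion at the origin. So it has a continuous local right inverse that vanishes at $0$.

A *slider* is a chain of $N$ such pairs of steps. It forces the relative translation $s$ of its ends to satisfy
$$s\in V,\qquad |s|\le2N(|a|+|a'|).$$
It permits a neighbourhood of $0$ in $V$. For large $N$ it permits any given ball of $V$, with each pair contributing $s/N$.

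Several sliders between the same two bodies enforce any given linear subspace and permit any given ball in it.

*Step 3: addition.* Join the ground to two terminals by sliders with $V=\mathbb R^d$ and crank vectors $a_1,\dots,a_{2N}$. Label the bodies of the two chains $(k,0)$ and $(0,l)$, where $(0,0)$ is the ground.

Complete the chains to a grid of bodies $(k,l)$. Join $(k-1,l)$ to $(k,l)$ by an $a_k$-crank, and $(k,l-1)$ to $(k,l)$ by an $a_l$-crank. In an exact placement, the grid bodies undergo translations $t_{k,l}$.

For each horizontal edge, add a body $(k-\frac12,l)$ joined to $(k-1,l)$ by an $a_k/2$-crank. Add also a lever, pinned to $(k-1,l)$, $(k-\frac12,l)$ and $(k,l)$ at points $x$, $x+a_k/2$ and $x+a_k$ respectively. Rigid motions preserve midpoints, so
$$t_{k-1/2,l}=\tfrac12(t_{k-1,l}+t_{k,l}).$$
Finally, join $(k-\frac12,l-1)$ to $(k-\frac12,l)$ by an $a_l$-crank.

The vectors $t_{k-1,l}-t_{k-1,l-1}$ and $t_{k,l}-t_{k,l-1}$ now lie on the sphere $\Sigma_{a_l}$, and so does their midpoint. They are therefore equal, which gives $t_{k,l}=t_{k,0}+t_{0,l}$. Conversely, these translations extend continuously to exact placements, with the levers turning like the bars.

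The far corner of the grid thus carries the sum of the two inputs. Any given bounded set of inputs can be permitted.

*Step 4: linear maps.* For independent vectors $v,v'$, the conditions
$$t\in\mathbb Rv,\qquad t'\in\mathbb Rv',\qquad t-t'\in\mathbb R(v-v')$$
say exactly that $(t,t')=(sv,sv')$ for some $s\in\mathbb R$. Parallel nonzero $v,v'$ are handled through a third vector. The conditions $t=\sum t^k$ and $t^k\in\mathbb Re_k$ extract coordinates.

By Steps 2 and 3, we can therefore enforce the graph of any linear map and permit any given ball in it. We represent a scalar $s$ by $se_1$.

*Step 5: squaring.* For small $\ell>0$, enforce
$$t\in\operatorname{span}(e_1,e_2)\cap\Sigma_{-\ell e_2},\qquad |t|\le\ell/2 .$$
The second condition comes from a slider with $N=1$ and very short cranks. Then $t=se_1+\sigma(s)e_2$, where $\sigma(s)=\ell-\sqrt{\ell^2-s^2}$, and all small $s$ are permitted.

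By Step 4 we obtain the map $s\mapsto2\ell\lambda^{-2}\sigma(\lambda s)$. As $\lambda\to0$, its permitted range exhausts $\mathbb R$, and it converges to $s^2$ locally uniformly.

*Step 6: conclusion.* Call a continuous map $g$ with $g(0)=0$ *computable* if the following holds for every closed ball about $0$ and every tolerance. Some linkage enforces the graph of a map $\tilde g$ and permits this graph over the ball, and on the ball $\tilde g$ is continuous and within the tolerance of $g$.

Computable maps are closed under pairing, composition and locally uniform limits. They include linear maps and squares, hence products, hence polynomials without constant term. By the Weierstrass theorem, $g=\sqrt f\,e_1$ is computable.

Attach sliders to the inputs that permit $|t|\le M$. They enforce $|t|\le M'$ for some $M'$. Now compute $g$ accurately enough on $\{|t|\le M'\}$. ∎

**Proposition 6.** *Let $h:\mathcal G^{n+1}\to[0,\infty)$ be continuous and invariant under simultaneous left composition by $\mathcal G$. Assume that $h(\mathrm{id},\dots,\mathrm{id})=0$ and $h\le C(1+\sum_i|R_i(0)-R_0(0)|^2)$.*

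*For all $M>0$ and $\delta\in(0,1)$ there is a linkage with distinct pin positions such that:*

1. *$\mathcal S(R)\ge(1-\delta)h(R_0,\dots,R_n)-\delta$ for every placement $R$.*
2. *For $|t|\le M$ there are placements $R(t)$ with $R_0=\mathrm{id}$, $R_i=T_{t_i}$ and $\mathcal S(R(t))\le h(R_0,\dots,R_n)+\delta$. They depend continuously on $t$ and equal the identity at $t=0$.*

**Proof.** Apply Lemma 5 to $f(t)=h(\mathrm{id},T_{t_1},\dots,T_{t_n})$ with tolerance $\delta/4$. Let $P$ be the spring energy of that linkage. Repeat each of its pins $N$ times, and add one pin between $0$ and $*$ at some point $x_*$. Then
$$\mathcal S=NP+q,\qquad q(R)=|R_*x_*-R_0x_*|^2 .$$
The permitted placements give statement 2 with error $\delta/4$.

For statement 1 we may assume $R_0=\mathrm{id}$. Since the linkage is connected, $\max_b|R_b(0)|^2\le C(1+P)$. Hence $\{P\le1\}$ is compact and $h\le C(1+P)$.

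On $\{P=0\}$ we have $q\ge h-\delta/4$. By compactness, $q\ge h-\delta/2$ on $\{P\le\eta\}$ for some $\eta>0$. On $\{P\ge\eta\}$ we have $NP\ge h$ once $N$ is large.

Finally, moving a pin by a distance $\tau$ changes its gap by at most $2\tau$, for every placement. So we can make the pin positions distinct while changing $\sqrt{\mathcal S}$ uniformly by as little as we wish. ∎

## 3. From linkages to two-phase media

### 3.1 Giving the bodies a shape

Take a linkage with distinct pin positions. Assign disjoint closed cubes $D_b$, called *cores*, to the ground and the input terminals. Let $O\supset B_*$ be a connected open set, disjoint from the cores, that borders each core along a piece of a face.

We choose compact connected *skeletons* $\Gamma_b$ with three properties.

* $\Gamma_b$ consists of finitely many segments running in $O$, together with $D_b$ if $b$ has a core.
* Different skeletons meet only at pins.
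* Near $x_j$, the only skeletons present are $\Gamma_{b_j^\pm}$, and they coincide with the rays $x_j\pm[0,\infty)e_1$.

To construct them, first draw short segments at the pins and the cores. Then join the free ends belonging to each body by polygonal arcs, one arc at a time. This is possible because removing finitely many segments does not disconnect a connected open set when $d\ge3$.

We also use *periodic* linkages. Here the cores are $D_z=z+[-a,a]^d$ for $z\in\mathbb Z^d$, with $a<1/2$, and $O=(0,1)^d\setminus\bigcup D_z$. We route one linkage in $O$, with the vertices of the unit cube as its ground and input terminals, and repeat it periodically. The body $z$ is shared by the adjacent cells.

For small $r$, define
$$U_b=\Big(\Gamma_b\setminus\bigcup_jB(x_j,3r/2)\Big)+(-r,r)^d,\qquad V_b=U_b+B(0,r).$$
Each $U_b$ is a connected finite union of open convex sets, and the $V_b$ have disjoint closures. In the coordinates $y=(x-x_j)/r$, near the pin $j$,
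$$U_{b_j^\pm}=\{\pm y_1>\tfrac32,\ |y'|_\infty<1\},\qquad V_{b_j^\pm}\cap\{|y|<1\}=\{|y|<1,\ \pm y_1>\tfrac12\}.\tag{1}$$

### 3.2 Rigidity

Stiff regions move almost rigidly. Related nonlocal rigidity results appear in [10, 15]. We need control on all points bonded to the stiff region, and not only on the region itself.

**Lemma 7.** *Let $U$ be a connected finite union of bounded open convex sets, and let $H\subset U+B(0,r)$ be compact. Let $\|\cdot\|$ be the norm of $L^2(H)$ in (P) and (L), and of $H^1(U)$ in (E). For every $\tau>0$ there is $C$ such that*
$$\min_{R\in\mathcal G}\|u-R\|^2\le\tau+C\int_Ue_r[u]\qquad\text{for all }u .$$
*In (E) and (L) one may take $\tau=0$.*

**Proof.** *Model (E).* The Friesecke–James–Müller theorem [6] states that, on a bounded Lipschitz domain,
$$\min_{Q\in SO(d)}\|\nabla u-Q\|_{L^2}\le C\|\operatorname{dist}(\nabla u,SO(d))\|_{L^2}.$$
Apply it, together with Poincaré's inequality, on each convex piece. Then compare the resulting rigid motions on the overlaps.

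*Model (P).* We first show that $\int_Ue_r[u_n]\to0$ implies $\min_R\|u_n-R\|\to0$. It suffices to treat a subsequence with summable energies. Put
$$\epsilon_n(x,y)=|u_n(y)-u_n(x)|-|y-x|.$$
For almost every $x\in U$, which we call *good*, $\epsilon_n(x,\cdot)\to0$ almost everywhere in $B(x,r)$ and in $L^2_{\rm loc}(B(x,r))$.

Suppose $x_0,\dots,x_d$ are good and affinely independent, and $u_n(x_i)\to x_i$. A point is determined by its distances to the $x_i$, so $u_n\to\mathrm{id}$ almost everywhere in $\bigcap_iB(x_i,r)$. The convergence also holds in $L^2_{\rm loc}$ of that set, because $|u_n|\le C+|\epsilon_n(x_0,\cdot)|$.

For a generic simplex $x_0,\dots,x_d$ in a small ball of $U$, we have $\epsilon_n(x_i,x_k)\to0$. After composing $u_n$ with isometries, we may therefore assume $u_n(x_i)\to x_i$.

By the previous observation, the set of points of $U$ near which $u_n\to\mathrm{id}$ almost everywhere is nonempty, open and relatively closed. So it is all of $U$. One more application gives $L^2$ convergence near every point of $U+B(0,r)$, hence on $H$.

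Consequently there is $\eta>0$ such that the minimum is at most $\tau$ whenever $\int_Ue_r[u]\le\eta$. For larger energies it suffices to prove
$$\min_{c\in\mathbb R^d}\|u-c\|^2\le C\Big(1+\int_Ue_r[u]\Big).$$
If $B\subset U$ and $B'$ are balls whose maximal distance is less than $r$, the right side controls $\int_B\int_{B'}|u(x)-u(y)|^2$. Cover $H$ by finitely many such balls $B'$ and connect the corresponding balls $B$ by chains in $U$. This proves the bound.

*Model (L).* Repeat the sequential argument with
$$\epsilon_n(x,y)=(u_n(y)-u_n(x))\cdot\frac{y-x}{|y-x|}$$
and with limit $0$ in place of $\mathrm{id}$. It applies because a simplex is infinitesimally rigid and the vectors $y-x_i$ span $\mathbb R^d$ for every $y$. Homogeneity then gives the estimate with $\tau=0$. ∎

### 3.3 Joints

**Proposition 8.** *Consider (P) or (E), a finite or periodic linkage with skeletons, and $\delta\in(0,1)$.*

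*For all small $r$ there are functions $\chi_b$ with values in $[0,1]$. Each $\chi_b$ equals $1$ on $U_b$, vanishes on the other $U_{b'}$, and is supported within $O(r)$ of $\Gamma_b$. For all $K\ge K_0(r)$ there are disjoint sets $Z_j$, within $O(r)$ of $x_j$ and disjoint from the $U_b$. They have the following properties.*

1. *For every $u$ there is a placement $R$ such that, for every finite set $\mathcal B$ of bodies and every set $\mathcal J$ of pins between them,*
$$(1-\delta)\sum_{\mathcal J}|[R]_j|^2+\frac1\delta\sum_{\mathcal B}\|u-R_b\|_{L^2(U_b)}^2\le K\sum_{\mathcal J}\int_{Z_j}e_r[u]+K\sum_{\mathcal B}\int_{U_b}e_r[u]+\delta\,\#\mathcal B .$$
*In the periodic case, if $u-Fx$ is $k\mathbb Z^d$-periodic, we can arrange $R_{b+z}(x+z)=R_b(x)+Fz$ for $z\in k\mathbb Z^d$. The inequality then also holds with the sums taken over all bodies and pins modulo $k\mathbb Z^d$.*

2. *For every placement $R$ and every Lipschitz map $w$, the map*
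$$u_{R,w}=w+\sum_b\chi_b\,(R_b-w)$$
*has zero energy density on every $U_b$, and*
$$K\int_{Z_j}e_r[u_{R,w}]\le(1+\delta)|[R]_j|^2+\delta .$$

We always set
$$\mu=K\ \text{ on }\bigcup U_b\cup\bigcup Z_j,\qquad \mu=1/K\ \text{ elsewhere}.$$
The map $u_{R,w}$ does not depend on $K$. The $\chi_b$ are bounded in (P) and Lipschitz in (E). Thus, for fixed $r$, the density $e_r[u_{R,w}]$ is bounded in terms of $\operatorname{Lip}w$ and $\sup_b\sup_{\operatorname{supp}\chi_b}|R_b-w|$. In particular, **the soft phase contributes $O(1/K)$ to the energy of $u_{R,w}$.**

**Proof.** Fix a pin $j$ and abbreviate its bodies by $\pm$. We construct $Z_j$ and $\chi_b$ so that, for all $u,R,w$ and all large $K$,
$$(1-\delta)|[R]_j|^2\le K\int_{Z_j}e_r[u]+C_\delta r^2+C_{\delta,r}\sum_\pm\|u-R_\pm\|_\pm^2,\tag{2}$$
$$K\int_{Z_j}e_r[u_{R,w}]\le(1+\delta)|[R]_j|^2+C_\delta r^2.\tag{3}$$
Here $\|\cdot\|_b$ is a norm as in Lemma 7 for $U_b$ that dominates the $L^2(U_b)$ norm. The norms and the constants do not depend on $K$.

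These two estimates suffice. Each body has a bounded number of pins. First choose $r$ so that the terms $C_\delta r^2$ are small. Next choose $R_b$ by Lemma 7, with $\tau$ small compared with $\delta/(C_{\delta,r}+1/\delta)$. Finally choose $K$ large enough to absorb the constant of that lemma. In the periodic case, choose $R_b$ on one representative of each orbit and extend by the stated rule.

*Model (P): a small stiff ball.* Let $m=\int_{\{z_1>1/2\}}\rho$. Let $Z_j=B(x_j,s)$, where $K|Z_j|=2r^2/m$, so that $s\to0$ as $K\to\infty$. Then
$$K\int_{Z_j}e_r[u]=\frac2{m|Z_j|}\int_{Z_j}\int\rho(z)\big(|u(x+rz)-u(x)|-r|z|\big)^2dz\,dx.\tag{4}$$

Choose a compact set $H\subset\{|z|<1,\ z_1>1/2\}$ with $\int_H\rho\ge(1-\delta/2)m$. By (1), for small $s$ the sets $Z_j\pm rH$ lie in fixed compact subsets of $V_\pm$. We include these subsets in the domains of the norms $\|\cdot\|_\pm$.

For $x\in Z_j$ and $z\in\pm H$,
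$$|R_\pm x_j-u(x)|\le\big||u(x+rz)-u(x)|-r|z|\big|+3r+|(u-R_\pm)(x+rz)|.$$
Also $\sum_\pm|R_\pm x_j-u(x)|^2\ge\frac12|[R]_j|^2$. Squaring, integrating as in (4) and using Young's inequality gives (2).

Let $\chi_b=1$ on $V_b$. For each pin $j$ of $b$, let $\chi_b=\frac12$ on $B(x_j,2r)\setminus(V_+\cup V_-)$. Let $\chi_b=0$ elsewhere.

In $B(x_j,2r)$, the map $u_{R,w}$ equals $R_\pm$ on $V_\pm$ and $(R_++R_-)/2$ on the rest. So a bond from $Z_j$ changes length by at most $\frac12|[R]_j|+Cr$ if it ends in $V_\pm$, and by at most $Cr$ otherwise. Bonds of the first kind satisfy $|z_1|>\frac12-s/r$, so their $\rho$-mass is at most $2m+o(1)$. Now (4) gives (3).

*Model (E): a bundle of thin stiff fibres.* Let
$$Z_j=x_j+r\big((-\tfrac32,\tfrac32)\times\omega\big),\qquad \omega\subset(-1,1)^{d-1},\qquad K|Z_j|=9r^2 .$$
This prescribes $|\omega|$. We take $\omega$ to be a fine periodic array of cubes with that total measure.

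As the array is refined, $1_\omega/|\omega|$ converges weakly in $L^2$ to the constant $2^{1-d}$. The trace operator $H^1\to L^2$ is compact. So, for a fine enough array, the average of any $\phi$ over an end of $Z_j$ is at most $C_r\|\phi\|_{H^1(U_\pm)}$, with $C_r$ independent of $K$.

The end averages $\bar u_\pm$ of $u$ therefore satisfy
$$|\bar u_\pm-R_\pm x_j|\le Cr+C_r\|u-R_\pm\|_\pm.$$
Since $W_0(F)\ge(1-\delta/2)|F|^2-C_\delta$, Jensen's inequality gives
$$K\int_{Z_j}W_0(\nabla u)\ge(1-\delta/2)|\bar u_+-\bar u_-|^2-C_\delta r^2 .$$
This proves (2).

Let $P_j=x_j+r([-\frac32,\frac32]\times[-1,1]^{d-1})$. Set $\chi_b=1$ on $U_b$ and $\chi_b=0$ on the other $U_{b'}$. Interpolate affinely in $x_1$ on the prisms $P_j$ at the pins of $b$, and set $\chi_b=0$ on the other prisms. Extend $\chi_b$ to a Lipschitz function with the required range and support.

On $P_j$ we have $\nabla u_{R,w}=[R]_j\otimes e_1/(3r)+O(1)$. The bound $W_0(F)\le(1+\delta/2)|F|^2+C_\delta$ gives (3). ∎

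## 4. Proof of Theorem 3

The conditions are necessary. Γ-limits are lower semicontinuous, and they inherit nonnegativity, invariance and the zero at the identity.

For sufficiency, choose maps $w_k$ such that the pairs $(w_k,\mathcal F(w_k))$ are dense in the graph of $\mathcal F$ over $\{\mathcal F<\infty\}$. The Γ-limsup is lower semicontinuous, so we need recovery sequences only for the $w_k$.

**The medium.** At stage $n\geq2$, take disjoint closed cubes $D_0,\dots,D_N\subset\Omega$ whose union $\Omega_n$ satisfies $|\Omega\setminus\Omega_n|\le1/n$. For $R\in\mathcal G^{N+1}$, define
$$\hat u_R=R_i\ \text{ on }D_i,\qquad \hat u_R=\sum_i\frac{|D_i|}{|\Omega_n|}R_i\ \text{ on }\Omega\setminus\Omega_n .$$
Let $R^k_i$ be the translation by the average of $w_k-\mathrm{id}$ over $D_i$. Choose the cubes so small, and so nearly filling $\Omega$, that for all $k\le n$,
$$\|\hat u_{R^k}-w_k\|_{L^2(\Omega)}+\|w_k-\mathrm{id}\|_{L^2(\Omega\setminus\Omega_n)}\le1/n .$$

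Set
$$h(R)=\inf_v\big\{\mathcal F(v)+n\|v-\hat u_R\|_{L^2(\Omega)}^2\big\}.$$
This function is continuous and invariant. Testing with $v=R_0$ shows that it has quadratic growth and vanishes at the identity. Testing with $v=w_k$ gives $h(R^k)\le\mathcal F(w_k)+1/n$.

Apply Proposition 6 to $h$, with $M$ large enough to cover $R^1,\dots,R^n$ up to global translations. Route the linkage in $O=\Omega\setminus\Omega_n$. Then apply Proposition 8, with a tolerance that is small relative to the size of this linkage.

**Upper bound.** Extend $R^k$ to the placement given by Proposition 6. As $r\to0$, the map $u_{R^k,\mathrm{id}}$ converges in $L^2$ to $\hat u_{R^k}$ on $\Omega_n$ and to $\mathrm{id}$ elsewhere. Choosing first $r\le1/n$ small and then $K$ large, we obtain, for all $k\le n$,
$$\|u_{R^k,\mathrm{id}}-w_k\|_{L^2}\le2/n,\qquad E_n(u_{R^k,\mathrm{id}})\le\mathcal F(w_k)+2/n .$$

**Lower bound.** With the tolerances small enough, every $u$ has a placement $R$ with
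$$(1-\tfrac1n)h(R)+n\|u-\hat u_R\|_{L^2(\Omega_n)}^2\le E_n(u)+\tfrac1n .$$
Let $E_n(u_n)$ be bounded. Write $\hat u_n$ for the corresponding maps $\hat u_R$, and let $v_n$ attain $h(R)$ to within $1/n$. Then
$$\|u_n-\hat u_n\|_{L^2(\Omega_n)}\to0,\qquad\|v_n-\hat u_n\|_{L^2(\Omega)}\to0,\qquad\mathcal F(v_n)\le E_n(u_n)+o(1).$$
This proves the last assertion of the theorem.

Suppose in addition that $u_n\to u$ in $L^2$. Each $R_i$ oscillates by at most $\operatorname{diam}\Omega$ on $\Omega$. Hence, on $\Omega\setminus\Omega_n$,
$$|\hat u_n|\le C(1+\|\hat u_n\|_{L^2(\Omega_n)})\le C.$$
It follows that $\hat u_n\to u$ and $v_n\to u$ in $L^2(\Omega)$. Lower semicontinuity gives $\mathcal F(u)\le\liminf E_n(u_n)$. ∎

## 5. Periodic media

Triangulate each cell $Y=z+[0,1]^d$, $z\in\mathbb Z^d$, in the standard periodic way, into $d!$ simplices. Let $\hat w$ denote the piecewise affine interpolant of a map $w$.

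For a family $(R_z)_{z\in\mathbb Z^d}$ in $\mathcal G$ with linear parts $Q_z$, let $\hat R$ interpolate the values $R_z(z)$. Given a function $g$ and a number $\Lambda\ge0$, define, for $Y=z+[0,1]^d$,
$$h_Y(R)=\int_Yg(Q_z^T\nabla\hat R)+\Lambda\sum_{z'\text{ vertex of }Y}|Q_{z'}-Q_z|^2 .$$

**Proposition 9.** *Let $g\ge0$ be continuous, with $g(I)=0$ and $g\le C(1+|F|^2)$. Let $\Lambda\ge0$, $M>0$ and $\delta\in(0,1)$. Let $D_z$ be the cube of volume $1-\delta$ centred at $z$. There are $r\le\delta$ and a $\mathbb Z^d$-periodic two-phase modulus $\mu$ with the following properties.*

*(a) For every $u$ there is a family $(R_z)$ such that, for every finite union $A$ of cells,*
$$(1-\delta)\sum_{Y\subset A}h_Y(R)+\sum_{z\in A\cap\mathbb Z^d}\|u-R_z\|^2_{L^2(D_z)}\le\int_{A^+}\mu\,e_r[u]+\delta|A|.$$
*Here $A^+$ is the union of the cells that touch $A$. If $u-Fx$ is $k\mathbb Z^d$-periodic, then so is $\hat R-Fx$, and*
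$$(1-\delta)\sum_{Y\subset[0,k]^d}h_Y(R)\le\int_{(0,k)^d}\mu\,e_r[u]+\delta k^d.$$

*(b) For every $M$-Lipschitz map $w$ there is $u$ such that, on every cell,*
$$\int_Y\mu\,e_r[u]\le\int_Yg(\nabla\hat w)+\delta,\qquad\|u-w\|_{L^2(Y)}\le C_d(M+1).$$
*If $w=Fx$, then $u-Fx$ is $\mathbb Z^d$-periodic.*

**Proof.** Apply Proposition 6 to $h_{[0,1]^d}$, with a smaller tolerance and with range $C_d(M+1)$. Repeat the linkage periodically. Apply Proposition 8 with a tolerance that is small relative to the size of the linkage. Summing the lower bounds over cells gives (a).

For (b), let $z_i$ be the nonzero vertices of the unit cube. In the cell $z+[0,1]^d$, use the placement
$$T_{w(z)}\circ R(t)\circ T_{-z},\qquad t_i=w(z+z_i)-w(z)-z_i .$$
Every vertex body $z'$ is then translated by $w(z')-z'$. So the placements in adjacent cells agree, and $h_Y=\int_Yg(\nabla\hat w)$.

Take $u=u_{R,w}$. As $r\to0$, the difference $u-w$ tends in $L^2(Y)$ to $\sum_z1_{D_z}(R_z-w)$, uniformly in $w$. This limit is bounded by $\sqrt d\,(M+1)$. Fix $r$ small, and then take $K$ large. ∎

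For $w=Fx$, the test deformation depends continuously on $F$ and is the identity at $F=I$. So these states are reached from the reference state by a continuous motion.

### Proof of Theorem 1

Each $W_{\mu,r}$ has the three listed properties, and they pass to locally uniform limits.

Conversely, let $W$ have these properties, and fix $M\ge\sqrt d$. We first replace $W$ by a function of quadratic growth.

We use Lipschitz truncation ([6, Appendix]; the maximal function proof is the same on a torus). For every periodic $\phi\in H^1_{\rm loc}$ and every $\lambda>0$, there is a Lipschitz map $\psi$ with the same period such that, over one period,
$$|\nabla\psi|\le C_d\lambda,\qquad|\{\psi\ne\phi\}|\le C_d\lambda^{-2}\int_{\{|\nabla\phi|>\lambda\}}|\nabla\phi|^2 .$$

Let $L$ be the maximum of $W$ on $\{|F|\le M+3C_dM\}$, and put
$$g(F)=\min\{W(F),L\}+C_dLM^{-2}(|F|-M)_+^2 .$$
Then $g$ is $G$-invariant, and $g=W$ on $\{|F|\le M\}$.

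Let $|F|\le M$, let $\phi$ be $k\mathbb Z^d$-periodic, and take $\lambda=3M$. Where $|\nabla\phi|>3M$, we have $|\nabla\phi|\le3(|F+\nabla\phi|-M)$. Quasiconvexity therefore gives, with integrals over one period,
$$k^dW(F)\le\int W(F+\nabla\psi)\le\int\min\{W(F+\nabla\phi),L\}+L\,|\{\psi\ne\phi\}|\le\int g(F+\nabla\phi).\tag{5}$$

Apply Proposition 9 to $g$ with $\Lambda=0$. Part (a), combined with (5) for $\phi=\hat R-Fx$, bounds $W_{\mu,r}$ from below. Part (b) with $w=Fx$ bounds it from above. We obtain
$$(1-\delta)W(F)-\delta\le W_{\mu,r}(F)\le W(F)+\delta\qquad\text{for }|F|\le M .$$
Since $M$ and $\delta$ are arbitrary, the theorem follows. ∎

### Proof of Theorem 2

**The medium and the upper bound.** Choose maps $w_k$ for $\mathcal I$ as in Section 4. For $k\le n$, the $p$-growth of $W_n$ lets us choose $w_{k,n}\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ with
$$\|w_{k,n}-w_k\|_{L^2(\Omega)}\le\tfrac1n,\qquad\int_\Omega W_n(\nabla w_{k,n})\le\mathcal I(w_k)+\tfrac1n .$$
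Let $M_n$ be a common Lipschitz constant for these $n$ maps.

Choose $\varepsilon_n\le1/(n(M_n+1))$ so small that the following holds for $k\le n$. The interpolant of $w_{k,n}$ on $\varepsilon_n\mathbb Z^d$ has $W_n$-energy at most $\mathcal I(w_k)+2/n$ on the cells that meet $\Omega$.

Apply Proposition 9 with
$$\Lambda=n\varepsilon_n^{-d},\qquad g=\min\{W_n,\Lambda\},\qquad M=M_n,\qquad\delta=1/n .$$
Set $\mu_n=\mu(\cdot/\varepsilon_n)$, $r_n=\varepsilon_nr$ and $E_n=E_{\mu_n,r_n}$.

Under the rescaling $u\mapsto\varepsilon_nu(\cdot/\varepsilon_n)$, part (b) gives a recovery sequence for each $w_k$. So the Γ-limsup is at most $\mathcal I$. By invariance, its value at $u$ is at most $\min_{Q\in G}\mathcal I(Qu)$.

**Compactness.** Let $E_n(u_n)$ be bounded. Extend $u_n$ to $\mathbb R^d$, apply (a) to the rescaled map, and let $\hat u_n=\varepsilon_n\hat R(\cdot/\varepsilon_n)$.

Fix a connected Lipschitz domain $\Omega'\Subset\Omega$, and sum over the cells that meet $\Omega'/\varepsilon_n$. For large $n$,
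$$(1-\tfrac1n)\,\varepsilon_n^d\sum_Yh_Y\le E_n(u_n)+o(1).$$
A simplex on which $g=\Lambda$ contributes $n/d!$ to $\varepsilon_n^d\sum h_Y$. A cell whose vertices carry both signs of $\det Q_z$ contributes at least $4n$. So neither occurs for large $n$.

Since $\Omega'$ is connected, all the $Q_z$ involved have the same determinant. Let $J_n=I$ if it is $+1$, and $J_n=J$ otherwise. By $SO(d)$-invariance,
$$\int_{\Omega'}W_n(J_n\nabla\hat u_n)\le E_n(u_n)+o(1).\tag{6}$$
Thus $\nabla\hat u_n$ is bounded in $L^p_{\rm loc}(\Omega)$.

On the rescaled cores, the second term in (a) shows that $u_n$ is within $O(\varepsilon_n)$ of the rescaled rigid motions in $L^2_{\rm loc}$. These motions are within $O(\varepsilon_n)$ of the nodal values of $\hat u_n$. The nodal values are within $O(\varepsilon_n)$ of $\hat u_n$ in $L^p_{\rm loc}$, by the gradient bound.

The cores have volume fraction $1-1/n$, so $u_n-\hat u_n\to0$ in measure. Rellich's theorem now gives the compactness statement.

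**Lower bound.** Suppose also that $u_n\to u$ in $L^2$. Then $\hat u_n\rightharpoonup u$ in $W^{1,p}(\Omega')$. Pass to a subsequence that realizes $\liminf E_n(u_n)$ and along which $J_n=J'$ is constant.

For fixed $k$, the functional $\int W_k(J'\nabla\,\cdot\,)$ is weakly lower semicontinuous in $W^{1,p}$, since its integrand is nonnegative and quasiconvex with $p$-growth. Also $W_n\ge W_k$ for $n\ge k$. By (6),
$$\int_{\Omega'}W_k(J'\nabla u)\le\liminf E_n(u_n).$$

Let $k\to\infty$. Then let $\Omega'\uparrow\Omega$ along a sequence with the same $J'$. This gives $u\in W^{1,p}(\Omega)$ and $\mathcal I(J'u)\le\liminf E_n(u_n)$, with $J'\in G$. ∎

## 6. Proof of Theorem 4

We now work in (L), so placements consist of infinitesimal rigid motions. These satisfy
$$R(x+sz)\cdot z=R(x)\cdot z\qquad(s\in\mathbb R).\tag{7}$$

**Step 1: decomposition.** Following Milton and Cherkaev [12], we split $\mathbb C$ into tensors of rank one.

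Consider the tensors $S\otimes S$ with $S$ symmetric and invertible. They span the space of elasticity tensors. The convex cone they generate is dense in the positive semidefinite cone, so it contains the interior of that cone.

Subtract from $\mathbb C$ a small positive combination of a spanning family, and decompose the remainder. This gives a finite sum
$$\mathbb C=\sum_\alpha\kappa_\alpha^0\,S_\alpha\otimes S_\alpha,\qquad\kappa_\alpha^0>0,$$
in which the $S_\alpha\otimes S_\alpha$ span. Below, $\kappa$ ranges over a compact neighbourhood of $\kappa^0$ in the open positive orthant.

**Step 2: the linkage.** We use a periodic linkage with one gadget per cell for each $\alpha$. Put
$$e_0=0,\qquad f_k=S_\alpha e_k\quad(1\le k\le d),\qquad f_0=-\sum_{k\ge1}f_k.$$
The gadget consists of a hub and $d+1$ bars. Bar $k$ is pinned to the hub at $y_\alpha+\tau f_k$ and to the vertex body $e_k$ at $y_\alpha+2\tau f_k$. With distinct points $y_\alpha\in B_*$ and small $\tau$, all pin positions are distinct.

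Fix the placements of the vertex bodies. By (7), the gadget can be placed exactly if and only if some vector $\xi$, the hub's displacement at $y_\alpha$, satisfies $f_k\cdot\xi=f_k\cdot R_{e_k}(y_\alpha)$ for all $k$. Since $f_1,\dots,f_d$ is a basis, this is equivalent to
$$\ell_\alpha(R):=\sum_{k=0}^df_k\cdot R_{e_k}(y_\alpha)=0 .$$

Let $\mathsf A=\int_{\{z_1>1/2\}}\rho(z)\,\hat z\otimes\hat z\,dz$, which is positive definite. Minimize $\sum_j\mathsf A[R]_j\cdot[R]_j$ over the placements of the hub and the bars. The result is a nonnegative quadratic form in the vertex placements, and its zero set is $\ker\ell_\alpha$. So it equals $c_\alpha\ell_\alpha^2$ for some $c_\alpha>0$.

Give the pins of gadget $\alpha$ the weight $\omega_j=2\kappa_\alpha/c_\alpha$. Let
$$\mathcal S_\kappa(R)=\sum_j\omega_j\,\mathsf A[R]_j\cdot[R]_j,$$
summed over one cell.

Fix a symmetric matrix $F$, and consider placements with $R_{b+z}(x+z)=R_b(x)+Fz$ for $z\in\mathbb Z^d$. If $R_0$ has skew part $N$, then $R_{e_k}-R_0=(F-N)e_k$. Hence $\ell_\alpha=S_\alpha:F$, and
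$$\min_R\mathcal S_\kappa(R)=2\sum_\alpha\kappa_\alpha(S_\alpha:F)^2.\tag{8}$$
The minimum is attained by a placement $R^F$ that does not depend on $\kappa$.

**Step 3: the medium.** Fix any sufficiently small $r$. Use the sets $U_b,V_b$ of Section 3 and the functions $\chi_b$ defined there for (P). Let $Z_j$ be the ball about $x_j$ with $K|Z_j|=2\omega_jr^2$, and call the resulting two-phase modulus $\mu_{K,\kappa}$. Then
$$K\int_{Z_j}e_r[u]=\frac{2\omega_j}{|Z_j|}\int_{Z_j}\int\rho(z)\big((u(x+rz)-u(x))\cdot\hat z\big)^2dz\,dx.\tag{9}$$
We claim that, uniformly in $\kappa$,
$$\mathbb C_{\mu_{K,\kappa},r}\longrightarrow\sum_\alpha\kappa_\alpha S_\alpha\otimes S_\alpha\qquad\text{as }K\to\infty.\tag{10}$$

*Lower bound.* Let $H$ be a compact subset of $\{|z|<1,\ z_1>1/2\}$, and put $\mathsf A_H=\int_H\rho\,\hat z\otimes\hat z$. Let $u-Fx$ be periodic. Choose $R_b$ by Lemma 7 with $\tau=0$, consistently with the periodicity.

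In (9), restrict to $z\in\pm H$ and replace $u(x+rz)$ by $R_\pm(x+rz)$. By (7), the inner integral becomes
$$\sum_\pm\mathsf A_H(R_\pm-u)(x)\cdot(R_\pm-u)(x)\ge\tfrac12\mathsf A_H(R_+-R_-)(x)\cdot(R_+-R_-)(x).$$
The map $R_+-R_-$ is affine, and $x_j$ is the centre of $Z_j$. Jensen's and Minkowski's inequalities, with Lemma 7, therefore give
$$\big(\omega_j\mathsf A_H[R]_j\cdot[R]_j\big)^{1/2}\le\Big(K\int_{Z_j}e_r[u]\Big)^{1/2}+C\sum_\pm\Big(\int_{U_\pm}e_r[u]\Big)^{1/2}.$$
The constant $C$ does not depend on $K$ or $\kappa$. Given $\delta>0$, take first $H$ large and then $K$ large. We obtain
$$\int_{(0,1)^d}\mu_{K,\kappa}\,e_r[u]\ge(1-\delta)\mathcal S_\kappa(R).$$

*Upper bound.* Test with $u_{R^F,Fx}$. Its energy vanishes on the $U_b$ and is $O(1/K)$ on the soft phase.

By (7), a bond from $x\in Z_j$ has extension $\pm\frac12(R_+-R_-)(x)\cdot\hat z$ if it ends in $V_\pm$, and zero extension otherwise. So (9) tends to $\omega_j\mathsf A[R^F]_j\cdot[R^F]_j$, uniformly in $\kappa$.

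The two bounds, together with (8) and polarization, prove (10).

**Step 4: exact attainment.** For fixed $K$, the effective tensor is continuous in $\kappa$. Indeed, let $u$ and $u'$ solve the cell problems for $\mu_{K,\kappa}$ and $\mu_{K,\kappa'}$; these solutions exist by [16]. Subtracting the Euler–Lagrange equations gives
$$\int e_r[u'-u]\le K^2\int|\mu_{K,\kappa'}-\mu_{K,\kappa}|^2\,e_r[u].$$
The right side tends to $0$ as $\kappa'\to\kappa$, by dominated convergence.

Since the $S_\alpha\otimes S_\alpha$ span, there is an affine map $\mathbb B\mapsto\kappa(\mathbb B)$ with
$$\kappa(\mathbb C)=\kappa^0,\qquad \sum_\alpha\kappa_\alpha(\mathbb B)\,S_\alpha\otimes S_\alpha=\mathbb B.$$
By (10), for large $K$ the continuous map
$$\mathbb B\longmapsto\mathbb C+\mathbb B-\mathbb C_{\mu_{K,\kappa(\mathbb B)},r}$$
sends a small closed ball about $\mathbb C$ into itself. By Brouwer's theorem it has a fixed point. At that point the effective tensor equals $\mathbb C$. ∎
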